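\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{A One-Antenna Converse for the Degrees of Freedom Region of MIMO Networks without CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang, Jafar, Shamai and Vishwanath that time division
attains the degrees of freedom (DoF) region of the multiple-input multiple-output (MIMO) broadcast
channel under i.i.d.\ Rayleigh fading, when only the receivers know the channel. Each user's rate
per antenna is bounded by an average of information terms about one common antenna, and the chain
rule adds these terms up. The comparison of entropies between arrays of different sizes, on which
earlier converses rest, is not needed. The proof covers any number of users and gives an explicit
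bound at every signal-to-noise ratio. It also yields the DoF region of the 2-user MIMO interference
channel, including the case that was settled later by Zhu and Guo.
\end{abstract}

\section{Introduction}

A multiple-input multiple-output (MIMO) link with $M$ transmit and $N$ receive antennas has
$\min(M,N)$ degrees of freedom (DoF), even if only the receiver knows the fading \cite{Telatar}.
In a network, much of this gain depends on channel state information at the transmitter (CSIT).
Without it, and under isotropic fading, any number of single-antenna users must share one DoF
\cite{JG}. Huang, Jafar, Shamai and Vishwanath \cite{HJSV} found the DoF region of the 2-user MIMO
broadcast channel without CSIT under independent and identically distributed (i.i.d.) Rayleigh
fading, and that of the 2-user interference channel in all cases but one. Vaze and Varanasi
\cite{VV} treated $K$ broadcast users and more general fading. Zhu and Guo \cite{ZG} settled the
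remaining interference case, and their proof was simplified in \cite{VVloc}.

The converses known to us share an intermediate statement: given the messages of the weaker users,
a larger receive array has no more entropy, or information, per antenna than a smaller one. This is
a form of Han's inequality \cite{Han}. It is derived in \cite{HJSV} within the capacity formula for
degraded broadcast channels, in \cite{VV} after a channel enhancement, and in \cite{ZG} after a
singular value decomposition. The most direct treatment we know, by Rassouli, Hao and Clerckx
\cite{RHC}, obtains it from a sliding-window inequality proved by induction. The rate bounds are
then regrouped so that the comparison eliminates the unknown terms in pairs, and what is left is
bounded by a MIMO capacity.

In this paper we remove the comparison, the regrouping and the MIMO bound from the broadcast
converse. We express all rates through a single antenna, with some other antennas as side
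information. If every user is given the same \emph{fraction} of its antennas as side information,
these sets are nested, and the users' terms belong to one chain-rule expansion. Their sum is
therefore at most $\log(1+P)$ per channel use. Averaging over the fraction gives the theorem.

The DoF regions are those of the papers cited above; our contribution is the proof. Its standard
ingredients are borrowed. The statistical equivalence of antennas appears in \cite{HJSV}. Revealing
messages in order of antenna count, and discarding surplus antennas by linear reconstruction, appear
in \cite{VV,RHC}. Writing an information quantity as an integral over the amount of side information
is familiar from area theorems \cite{AKtB} and from Montanari's random revealing of variables
\cite{Montanari}. We have not found the use of one antenna and one fraction for all users in
earlier work.

Section \ref{sec:model} fixes the models and Section \ref{sec:results} states the results.
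Section \ref{sec:proof} contains the proofs, and Section \ref{sec:summary} is a summary.

Logarithms are natural and rates are in nats. We write $V_{i:j}=(V_i,\dots,V_j)$, which is empty for
$i>j$, and $x^+=\max(x,0)$. Theorem numbers in \cite{HJSV} refer to its 2009 arXiv version.

\section{System Model}
\label{sec:model}

\subsection{MIMO Broadcast Channel}

A transmitter with $M$ antennas sends independent uniform messages $W_1,\dots,W_K$ to receivers with
$N_1\le\dots\le N_K$ antennas. At time $t=1,\dots,n$, receiver $k$ observes
\begin{equation}
{\bf Y}^{[k]}(t)={\bf H}^{[k]}(t){\bf X}(t)+{\bf Z}^{[k]}(t).
\end{equation}
All channel and noise entries are $\mathcal{CN}(0,1)$, independently across antennas, users and
time. The receivers know all channel matrices. There is no CSIT, so the messages and the codeword
are independent of the channels and the noise. The power constraint is
$\frac1n\sum_t\E\|{\bf X}(t)\|^2\le P$.

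The capacity region $C(P)$ is the closure of the set of rate tuples achievable with vanishing error
probability. The DoF region ${\bf D}$ consists of the limits of ${\bf R}(P)/\log P$ as
$P\to\infty$, where ${\bf R}(P)\in C(P)$.

\subsection{2-User MIMO Interference Channel}

Transmitter $i\in\{1,2\}$ has $M_i$ antennas and power $P$, and its codeword is a function of $W_i$.
Receiver $k\in\{1,2\}$ has $N_k$ antennas, wants $W_k$, and observes
\begin{equation}
{\bf Y}^{[k]}(t)={\bf H}^{[k1]}(t){\bf X}^{[1]}(t)+{\bf H}^{[k2]}(t){\bf X}^{[2]}(t)+{\bf Z}^{[k]}(t).
\end{equation}
We label the users so that $N_1\le N_2$. The other assumptions and definitions are as above.

\section{Main Results}
\label{sec:results}

\subsection{MIMO Broadcast Channel}

\begin{theorem}
\label{thm:bc}
Let $m_k=\min(M,N_k)$. Every rate tuple in $C(P)$ satisfies
\begin{equation}
\sum_{k=1}^K\frac{R_k}{m_k}\le\log(1+P)+\sum_{k=1}^K(N_k-M)^+,
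\label{eq:main}
\end{equation}
and the DoF region of the broadcast channel is
\begin{equation}
{\bf D}=\Big\{(d_1,\dots,d_K)\in\mathbb{R}_+^K:\ \sum_{k=1}^K\frac{d_k}{m_k}\le1\Big\}.
\label{eq:region}
\end{equation}
\end{theorem}

{\it Remark 1:} For $K=2$, (\ref{eq:region}) is the main theorem of Huang et al.\
\cite[Theorem 1]{HJSV}, for all $M,N_1,N_2$. The region for general $K$ is due to \cite{VV}.

\subsection{2-User MIMO Interference Channel}

For this channel, put $m=\max\{N_1,\min(M_2,N_2)\}$, so that $N_1\le m\le N_2$.

\begin{theorem}
\label{thm:outer}
{\it (Outer bound)} Every $(d_1,d_2)\in{\bf D}$ satisfies $d_1/N_1+d_2/m\le1$.
\end{theorem}

\begin{theorem}
\label{thm:ic}
{\it (Exact region)} The DoF region of the interference channel is the set of nonnegative pairs
described in Table \ref{tbl:ic}.
\end{theorem}

\begin{table}[hbt]
\centering
\caption{DoF region of the interference channel for $N_1\le N_2$.}
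\label{tbl:ic}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|}
\hline
Case & Antennas & Constraints\\ \hline
I & $M_2\le N_1$ & $d_1\le M_1,\quad d_2\le M_2,\quad d_1+d_2\le N_1$\\ \hline
II & $N_1<M_2,\ N_1\le M_1$ & $\frac{d_1}{N_1}+\frac{d_2}{m}\le1$\\ \hline
III & $M_1<N_1<M_2$ &
$d_1\le M_1,\quad \frac{d_1}{M_1}+\frac{d_2-L}{m-L}\le1$,\quad where $L=N_1-M_1$\\ \hline
\end{tabular}
\end{table}

{\it Remark 2:} Theorem \ref{thm:outer} contains \cite[Theorem 3]{HJSV}. Cases I and II are the
regions of \cite[Theorems 2 and 4]{HJSV}. Case III, which \cite{HJSV} left open for $N_1<N_2$, is
due to Zhu and Guo \cite{ZG}.

\section{Proof}
\label{sec:proof}

We use Fano's inequality, the chain rule, and the facts that conditioning cannot increase
differential entropy and that Gaussian variables maximize it at a given power \cite{CT}. For
achievability and for the single-user bounds in Table \ref{tbl:ic}, we also use Telatar's theorem
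\cite{Telatar}: the $N\times M$ i.i.d.\ Rayleigh channel, known at the receiver only, has capacity
$\E\log\det({\bf I}+\frac PM{\bf H}{\bf H}^\dag)=\min(M,N)\log P+O(1)$.

\subsection{Proof of Theorem \ref{thm:bc}}

Serving user $k$ alone for a fraction $d_k/m_k$ of the time achieves any point of
(\ref{eq:region}). The converse follows from (\ref{eq:main}) on dividing by $\log P$, so we prove
(\ref{eq:main}).

Take a sequence of codes with vanishing error probability. Feed the codeword to one array of $N_K$
antennas,
\begin{equation}
Y_j(t)={\bf H}_j(t){\bf X}(t)+Z_j(t),\qquad j=1,\dots,N_K,
\end{equation}
with i.i.d.\ $\mathcal{CN}(0,1)$ coefficients and noise. Write $Y_j$ and $Z_j$ for whole blocks of
$n$ symbols, and $\cH$ for all the coefficients. The first $N_k$ antennas have the same joint law
with the messages as receiver $k$, so $W_k$ can be decoded from $(Y_{1:N_k},\cH)$.

Let $S$ be any collection of messages and of antennas other than $Y_1$. The noise $Z_1$ is
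independent of $S$, $\cH$ and the codeword, and $Y_1$ has average power at most $1+P$. Hence
\begin{equation}
n\log(\pi e)=h(Z_1)\le h(Y_1|S,\cH)\le n\log\big(\pi e(1+P)\big).
\label{eq:range}
\end{equation}
Define
\begin{equation}
a_k(j)=I(W_k;Y_1\,|\,Y_{2:j},W_{1:k-1},\cH).
\end{equation}

{\it Step 1: Move every rate to the first antenna.}
By Fano's inequality and the chain rule, with $\epsilon_n\to0$,
\begin{equation}
n(R_k-\epsilon_n)\le\sum_{j=1}^{N_k}I(W_k;Y_j\,|\,Y_{1:j-1},W_{1:k-1},\cH)=\sum_{j=1}^{N_k}a_k(j).
\label{eq:fano}
\end{equation}
The equality holds term by term, because exchanging antennas $1$ and $j$, together with their
coefficients, leaves the joint law unchanged.

{\it Step 2: Add the users.}
Fix $u\in(0,1]$. Let $S_k=(W_{1:k},Y_{2:\lceil um_k\rceil})$, and let $S_0$ be empty. Since
$m_1\le\dots\le m_K$, each $S_k$ contains $S_{k-1}$. Expand $I(S_K;Y_1|\cH)$ by the chain rule,
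passing from $S_{k-1}$ to $S_k$ by revealing first the new antennas and then $W_k$. The term that
reveals $W_k$ is $a_k(\lceil um_k\rceil)$, and all terms are nonnegative. With (\ref{eq:range}),
this gives
\begin{equation}
\sum_{k=1}^K a_k(\lceil um_k\rceil)\le I(S_K;Y_1|\cH)\le n\log(1+P).
\label{eq:chain}
\end{equation}
If $u$ is uniform on $(0,1]$, then $\lceil um_k\rceil$ is uniform on $\{1,\dots,m_k\}$. Averaging
over $u$,
\begin{equation}
\sum_{k=1}^K\frac1{m_k}\sum_{j=1}^{m_k}a_k(j)\le n\log(1+P).
\label{eq:avg}
\end{equation}
If no receiver has more than $M$ antennas, (\ref{eq:fano}) and (\ref{eq:avg}) already prove
(\ref{eq:main}).

{\it Step 3: Bound the surplus antennas.}
Let $j>M$. At each time, the $M+1$ rows ${\bf H}_1,\dots,{\bf H}_{M+1}$ almost surely have rank $M$.
They satisfy a relation $\sum_i v_i{\bf H}_i=0$ with $\|v\|=1$, unique up to phase. Their law is
invariant under unitary mixing, so up to phase $v$ is uniform on the unit sphere of
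$\mathbb{C}^{M+1}$. Thus $|v_1|^2$ has density $M(1-s)^{M-1}\le M$ on $(0,1)$. The relation cancels
the input:
\begin{equation}
Y_1(t)+\sum_{i=2}^{M+1}\frac{v_i}{v_1}Y_i(t)=\frac1{v_1}\sum_{i=1}^{M+1}v_iZ_i(t).
\end{equation}
Given $\cH$, the right side is $\mathcal{CN}(0,|v_1|^{-2})$. Using the lower bound in
(\ref{eq:range}), we obtain
\begin{equation}
a_k(j)\le h(Y_1|Y_{2:M+1},\cH)-n\log(\pi e)\le n\,\E\log\frac1{|v_1|^2}
\le nM\int_0^1\log\frac1s\,ds=nM.
\label{eq:surplus}
\end{equation}

Divide (\ref{eq:fano}) by $nm_k$ and sum over $k$. By (\ref{eq:avg}), the terms with $j\le m_k$
contribute at most $\log(1+P)$. User $k$ has $(N_k-M)^+$ further terms. If there are any, then
$m_k=M$, and each contributes at most $1$ by (\ref{eq:surplus}). Letting $n\to\infty$ gives
(\ref{eq:main}). \hfill$\blacksquare$

{\it Example:} For $M\ge3$ and $(N_1,N_2)=(2,3)$, inequality (\ref{eq:chain}) reads
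$a_1(i)+a_2(j)\le n\log(1+P)$ for $(i,j)=(1,1),(1,2),(2,2),(2,3)$. Adding these with weights
$2,1,1,2$ and using (\ref{eq:fano}) gives $3R_1+2R_2\le6\log(1+P)$.

\subsection{Proof of Theorem \ref{thm:outer}}

Stack the two inputs into one vector of power at most $2P$. Steps 1 and 2 apply with $m_1=N_1$,
$m_2=m$, and $2P$ in place of $P$. The terms left over are $a_2(j)$ for $m<j\le N_2$. They occur only
if $m<N_2$, which forces $M_2\le m<j$. They are conditioned on $W_1$ and $\cH$, so the signal of
transmitter 1 can be subtracted from every antenna. Step 3, with $M_2$ in place of $M$, then gives
$a_2(j)\le nM_2\le nm$. Hence
\begin{equation}
\frac{R_1}{N_1}+\frac{R_2}{m}\le\log(1+2P)+N_2-m,
\end{equation}
and the theorem follows. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:ic}}

{\it Achievability.}
Take integers $0\le s_i\le M_i$ with $s_1+s_2\le N_1$, and let transmitter $i$ use $s_i$ antennas.
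Receiver $i$ projects away the interference. It is left with an i.i.d.\ Rayleigh channel with $s_i$
inputs and $N_i-s_{3-i}\ge s_i$ outputs, so $(s_1,s_2)\in{\bf D}$. This gives all vertices in Case I
and the vertex $(M_1,L)$ in Case III. The other nonzero vertices in Table \ref{tbl:ic} are
single-user points, and time sharing gives the full regions.

{\it Converse.}
The single-user bounds $d_i\le M_i$ and Theorem \ref{thm:outer} settle Case I, where $m=N_1$, and
Case II. In Case III we first separate the $L$ dimensions at receiver 1 that contain no desired
signal. This is the interference localization idea of \cite{VVloc}.

At each time, choose from ${\bf H}^{[11]}$ a unitary matrix that makes its last $L$ rows zero, and
follow it by an independent uniform permutation of the first $M_1$ rows. Call the product ${\bf U}$,
and call the first $M_1$ rows of ${\bf U}{\bf H}^{[11]}$ the rows
${\bf G}_1,\dots,{\bf G}_{M_1}$. These rows are exchangeable. The entries of
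${\bf U}{\bf H}^{[12]}$ and ${\bf U}{\bf Z}^{[1]}$ remain i.i.d.\ $\mathcal{CN}(0,1)$ and are
independent of $({\bf U},{\bf H}^{[11]})$. So receiver 1 loses nothing by keeping only its rotated
output and rotated channel matrices.

Put ${\bf G}_j=0$ for $j>M_1$, and use the array
\begin{equation}
Y_j(t)={\bf G}_j(t){\bf X}^{[1]}(t)+{\bf H}_j(t){\bf X}^{[2]}(t)+Z_j(t),\qquad j=1,\dots,N_2.
\end{equation}
Here ${\bf H}_j$ and $Z_j$ are i.i.d.\ Gaussian as before, and $\cH$ now includes the ${\bf G}_j$.
Let $B$ consist of the last $L$ antennas. It does not overlap $Y_{1:M_1}$, since
$M_1+L=N_1\le N_2$. Receiver 1 is equivalent to $(Y_{1:M_1},B)$, and $B$ is independent of $W_1$
given $\cH$. Given $W_1$, the terms ${\bf G}_j{\bf X}^{[1]}$ can be subtracted and the ${\bf G}_j$
discarded. The whole array is then exchangeable, and is equivalent to receiver 2 given $W_1$.

Add $B$ to the conditioning in the definition of $a_k(j)$. Step 1 gives
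\begin{align}
n(R_1-\epsilon_n)&\le\sum_{j=1}^{M_1}a_1(j),\\
n(R_2-\epsilon_n)&\le I(W_2;B|W_1,\cH)+\sum_{j=1}^{N_2-L}a_2(j).
\end{align}
Each antenna in $B$ has average power at most $1+P$, so $I(W_2;B|W_1,\cH)\le nL\log(1+P)$. If
$m-L<j\le N_2-L$, then $m=M_2$, and $a_2(j)$ is conditioned on $j-1+L\ge M_2$ antennas. Step 3,
applied to $M_2$ of them, gives $a_2(j)\le nM_2$.

Finally, apply Step 2, conditioned on $B$, with $m_1=M_1\le m_2=m-L$. That step does not use
exchangeability. Since $|{\bf G}_1{\bf X}^{[1]}|\le\|{\bf H}^{[11]}{\bf X}^{[1]}\|$, the average
power of $Y_1$ is at most $1+(N_1+1)P$. Therefore
\begin{equation}
\frac{R_1}{M_1}+\frac{R_2-L\log(1+P)}{m-L}\le\log\big(1+(N_1+1)P\big)+\frac{(N_2-m)M_2}{m-L}.
\end{equation}
Dividing by $\log P$ and letting $P\to\infty$ completes Case III. \hfill$\blacksquare$

\section{Summary}
\label{sec:summary}

Without CSIT, the symmetry of i.i.d.\ Rayleigh fading lets every user's rate be read off the same
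antenna. One chain-rule expansion, averaged over the amount of side information, then shows that the
rates per usable antenna sum to at most $\log(1+P)$, up to a constant for surplus antennas. This
proves the DoF region of the MIMO broadcast channel. The same three steps, preceded in one case by a
rotation at the smaller receiver, prove the DoF region of the 2-user MIMO interference channel.

\end{document}
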